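\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\Ra}{\Rightarrow}

\title{Hubs and Hamiltonian paths with prescribed ends\\ in locally semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A digraph is locally semicomplete if any two vertices with a common in-neighbour or a common out-neighbour are adjacent. We give a decomposition theorem for locally semicomplete digraphs with two prescribed vertices $x$ and $y$, based on the hubs of Aboulker, Aubian and Charbit. We use it to prove a 1998 conjecture of Bang-Jensen and Gutin for this class: one can decide in polynomial time whether there is a Hamiltonian path from $x$ to $y$, and find one if it exists. We also disprove a related conjecture on $4$-strong extended tournaments.
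\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs, but cycles of length two are allowed. Paths and cycles are directed. We write $u\to v$ if $uv$ is an arc, and then say that $u$ \emph{dominates} $v$. We write $A\Ra B$ if every vertex of $A$ dominates every vertex of $B$. The sets of out-neighbours and in-neighbours of $v$ are denoted by $v^+$ and $v^-$. Two vertices are \emph{adjacent} if at least one dominates the other, and a \emph{clique} is a set of pairwise adjacent vertices.

A digraph is \emph{connected} if its underlying graph is. It is \emph{strong} if it has a path from every vertex to every other, and \emph{$k$-strong} if it has more than $k$ vertices and remains strong whenever fewer than $k$ vertices are deleted. A non-empty set of vertices is \emph{strong} if it induces a strong digraph.

A digraph is \emph{semicomplete} if its vertex set is a clique, and \emph{locally semicomplete} if $v^+$ and $v^-$ are cliques for every vertex $v$. The latter class is closed under taking induced subdigraphs and under reversing all arcs. Reversing the arcs turns each statement about it into a \emph{dual} statement.

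\medskip

Bang-Jensen introduced locally semicomplete digraphs and showed that they share the basic Hamiltonian properties of tournaments.

\begin{theorem}[Bang-Jensen, \cite{B90}]\label{thm:BJ}
Let $D$ be a connected locally semicomplete digraph on at least two vertices. If $D$ is strong, it has a Hamiltonian cycle. Otherwise its strong components can be numbered $H_1,\dots,H_p$ so that $H_i\Ra H_{i+1}$ for all $i<p$, and no arc goes from $H_j$ to $H_i$ when $i<j$.
\end{theorem}

In particular $D$ has a Hamiltonian path. If $D$ is not strong, it has a Hamiltonian $(x,y)$-path, that is, one starting at $x$ and ending at $y$, if and only if $x\in H_1$ and $y\in H_p$. Prescribing the ends is much harder in the strong case. The version in which the path may go in either direction between $x$ and $y$ was solved in \cite{BGV96}. When the direction is prescribed too, the following is known.

\begin{theorem}[Bang-Jensen, Manoussakis and Thomassen, \cite{BMT92}]\label{thm:BMT}
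Given a semicomplete digraph and two distinct vertices $x$ and $y$, one can decide in polynomial time whether there is a Hamiltonian $(x,y)$-path.
\end{theorem}

We fix a constant $c\geq 4$ such that this can be done in time $O(n^c)$ on $n$ vertices. In their survey on generalizations of tournaments, Bang-Jensen and Gutin conjectured that Theorem~\ref{thm:BMT} extends to two larger classes. One is the class of extended semicomplete digraphs, for which the question remains open (see Section~\ref{sec:persp}). The other is the subject of this paper.

\begin{conjecture}[Bang-Jensen and Gutin, \cite{BG98}]\label{conj:BG}
There is a polynomial-time algorithm that, given a locally semicomplete digraph and two distinct vertices $x$ and $y$, finds a Hamiltonian $(x,y)$-path or reports that none exists.
\end{conjecture}

Guo \cite{G96} proved that the path always exists when the digraph is $4$-strong. Recently Bai, Yan and Zhou \cite{BYZ26} reduced the decision problem to digraphs that are strong, not semicomplete and not $4$-strong, and left that case open as their Problem~5.5. Such digraphs have a small separator. They point out the obstacle to using it: once the separator is deleted, a Hamiltonian path may have to enter the same strong component several times.

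\medskip

Our tool comes from the work of Aboulker, Aubian and Charbit \cite{AAC}. Following them, we call a strong set $H$ a \emph{weak hub} if some vertex $z\notin H$ satisfies $H\subseteq z^-\setminus z^+$ or $H\subseteq z^+\setminus z^-$. In a locally semicomplete digraph, every weak hub is a clique. They decompose a digraph along its maximal weak hubs, using the fact that a vertex with arcs in only one direction to a strong set treats that set as a single vertex. We apply this idea to a family of weak hubs that depends on $x$ and $y$.

An \emph{instance} is a triple $(D,x,y)$, where $D$ is locally semicomplete and $x,y$ are distinct vertices of $D$. It is \emph{positive} if $D$ has a Hamiltonian $(x,y)$-path, and \emph{negative} otherwise. Its \emph{core} is the digraph $D-\{x,y\}$. A \emph{strand} is a non-empty path of the core that starts in $x^+$ and ends in $y^-$. A \emph{hub partition} is a partition $(X,\{u,v\},Y)$ of the vertices of the core, with $u\neq v$ and with $X$ or $Y$ possibly empty, such that
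\begin{itemize}
\item there is no arc from $x$ to $Y$, from $X$ to $Y$, or from $X$ to $y$;
\item every strong component of $D[X\cup Y]$ is a weak hub of $D$.
\end{itemize}
Here is our decomposition theorem, which is proved in Section~\ref{sec:dec}.

\begin{restated}{thm:struct}
Let $(D,x,y)$ be an instance such that $D$ is connected and the core is strong and has at least seven vertices. If there are three disjoint strands, the instance is positive. Otherwise it has a hub partition.
\end{restated}

In Section~\ref{sec:algo} we deduce Conjecture~\ref{conj:BG}.

\begin{restated}{thm:main}
Given a locally semicomplete digraph on $n$ vertices and two distinct vertices $x$ and $y$, one can decide in time $O(n^{c+1})$ whether there is a Hamiltonian $(x,y)$-path. If there is one, it can be found in polynomial time.
\end{restated}

A Hamiltonian $(x,y)$-path enters each hub of a hub partition at most twice. All patterns of visits but one can be tested by Theorem~\ref{thm:BMT}, and the remaining pattern leads to at most four recursive calls. These calls may involve almost all the vertices. The recursion is nevertheless small, because a pair of non-adjacent vertices is passed to the core of at most one of them.

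\begin{remark}\label{rem:credit}
The strategy of looking either for three disjoint paths or for a separator of size two is that of \cite{BMT92}. The first assertion of Theorem~\ref{thm:struct} is a variant of results of Thomassen \cite{T80} for semicomplete digraphs and of Guo \cite{G96} for locally semicomplete digraphs. They assume that $D$ is $2$-strong, whereas we assume that the core is strong, so we include a proof. The main new steps are the reduction along the hubs and the bound on the recursion.
\end{remark}

\section{Decomposing locally semicomplete digraphs with two prescribed vertices}\label{sec:dec}

Throughout this section $D$ is a locally semicomplete digraph. A vertex $z\notin H$ is \emph{mixed} for a set $H$ if it has both an in-neighbour and an out-neighbour in $H$. We begin with the lemma on which the decompositions of \cite{AAC} rest, together with its version for paths.

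\begin{lemma}[\cite{AAC}]\label{lem:base}
\leavevmode
\begin{enumerate}
\item Let $v_1\dots v_m$ be a path and $z$ a vertex outside it. If $v_1\to z$ and $z$ dominates none of $v_2,\dots,v_m$, then every $v_i$ dominates $z$.
\item Let $H$ be a strong set and $z\notin H$. If $z$ has an in-neighbour but no out-neighbour in $H$, then $H\subseteq z^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v_i\to z$ and $i<m$, then $z$ and $v_{i+1}$ are both in $v_i^+$, so they are adjacent and $v_{i+1}\to z$. This gives the first assertion. For the second, apply the first to paths of $D[H]$ starting at an in-neighbour of $z$.
\end{proof}

\begin{lemma}\label{lem:hub}
\leavevmode
\begin{enumerate}
\item Let $H$ and $H'$ be distinct strong components of an induced subdigraph of $D$. If there is an arc from $H$ to $H'$, then $H\Ra H'$.
\item If $D$ is connected and $H$ is a strong set, then either $H$ is a weak hub or every vertex outside $H$ is mixed for $H$.
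\end{enumerate}
\end{lemma}

\begin{proof}
Let $hh'$ be an arc from $H$ to $H'$. No arc goes from $H'$ to $H$, so by Lemma~\ref{lem:base} every vertex of $H$ dominates $h'$. By the dual lemma, every vertex of $H$ then dominates all of $H'$.

Now suppose that $D$ is connected and that $H$ is strong but is not a weak hub. By Lemma~\ref{lem:base} and its dual, every vertex outside $H$ with a neighbour in $H$ is mixed. If some vertex outside $H$ has no neighbour in $H$, then by connectivity one such vertex $w$ is adjacent to a mixed vertex $z$. If $z\to w$, then $w$ is adjacent to the out-neighbours of $z$ in $H$. If $w\to z$, then $w$ is adjacent to the in-neighbours of $z$ in $H$. Both are impossible.
\end{proof}

We also need the path-merging property, whose short proof we recall.

\begin{lemma}[Bang-Jensen, \cite{B95}]\label{lem:merge}
Let $P$ be a path, and let $Q$ be a path from a vertex $p$ of $P$ to a later vertex $q$ of $P$, with no internal vertex on $P$. Then there is a path with the same first and last vertices as $P$ whose vertex set is $V(P)\cup V(Q)$. It can be chosen to visit the vertices of $P$ in their original order, and likewise those of $Q$.
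\end{lemma}

\begin{proof}
We may assume that $P$ goes from $p$ to $q$, so that $P$ and $Q$ play symmetric roles. We use induction on the total number of vertices. If one of the paths is a single arc, take the other. Otherwise the second vertices $p'$ of $P$ and $p''$ of $Q$ are adjacent, say $p'\to p''$. Apply induction to the two $(p',q)$-paths $P-p$ and $p'(Q-p)$, and put $p$ in front of the result.
\end{proof}

We call this operation \emph{merging} $Q$ into $P$. We can now prove the variant of the results of Thomassen and Guo announced in Remark~\ref{rem:credit}.

\begin{proposition}\label{prop:three}
If a negative instance $(D,x,y)$ has a strong core and three disjoint strands, then its core has exactly six vertices.
\end{proposition}

\begin{proof}
Choose three disjoint strands $Q_1,Q_2,Q_3$ covering as many vertices as possible. Let $f_i$ and $z_i$ be the first and last vertices of $Q_i$. Let $R$ be the set of vertices of the core that are not covered. It is not empty, since the three paths $xQ_iy$ can be merged into one. Let $A_i$ (resp.\ $B_i$) be the set of vertices of $R$ with an in-neighbour (resp.\ an out-neighbour) on $Q_i$. Put $A=A_1\cup A_2\cup A_3$ and $B=B_1\cup B_2\cup B_3$. Both are non-empty, because the core is strong. Reversing all arcs exchanges $x$ with $y$, $f_i$ with $z_i$, and $A_i$ with $B_i$.

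\begin{claim}\label{clm:ends}
We have $A_i\subseteq z_i^+\cap y^+$ and $B_i\subseteq f_i^-\cap x^-$. In particular, $A$ is a clique.
\end{claim}

\begin{subproof}
Suppose that a vertex $q$ of $Q_i$ dominates $r\in R$, and let $q'$ be the successor of $q$ on $Q_iy$. Then $r$ and $q'$ are adjacent. If $r\to q'$, inserting $r$ after $q$ gives a longer strand. Hence $q'\to r$, and we can repeat the argument until we reach $y$. The second inclusion is dual.
\end{subproof}

A \emph{link} is a Hamiltonian path of $D[R]$ that starts in $A$ and ends in $B$.

\begin{claim}\label{clm:link}
The digraph $D[R]$ is connected and contains a link. If a link starts in $A_i$ and ends in $B_j$, then $i=j$.
\end{claim}

\begin{subproof}
Since the core is strong, every connected component of $D[R]$ meets the clique $A$. So $D[R]$ is connected. If it is not strong, then its first strong component meets $A$ and its last one meets $B$, and Theorem~\ref{thm:BJ} gives a link. If $|R|=1$, its vertex is a link. In the remaining case $D[R]$ has a Hamiltonian cycle $C$, and Lemma~\ref{lem:base} shows the following.
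\begin{equation}\label{eq:walk}
\text{If $r\in B_j$ and $a$ is the first vertex of $A$ after $r$ on $C$, then the predecessor of $a$ is in $B_j$.}
\end{equation}
Here we allow $a=r$, after a full turn. Deleting from $C$ the arc entering $a$ gives a link.

If a link $L$ goes from $A_i$ to $B_j$ with $i\neq j$, then $xQ_iLQ_jy$ is a path by Claim~\ref{clm:ends}. Merging the third path $xQ_ky$ into it gives a Hamiltonian $(x,y)$-path, a contradiction.
\end{subproof}

\begin{claim}\label{clm:triangle}
Let $L$ be a link starting at $a\in A_i$. Then $\{z_1,z_2,z_3\}$ induces a cycle $z_i\to z_j\to z_k\to z_i$ and no other arc. Moreover, $a$ dominates $z_j$ and is not adjacent to $z_k$, and the strong component of $D[R]$ containing $a$ meets $A_k$.
\end{claim}

\begin{subproof}
Assume that $i=1$. By the two previous claims, $Q_1$ followed by $L$ forms a cycle $\Gamma$. It covers all vertices of the core outside $Q_2$ and $Q_3$. We first show the following.
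\begin{itemize}
\item[($*$)] Let $ww'$ be an arc of $\Gamma$. If $w'$ has an in-neighbour $p$ in $Q_2\cup Q_3\cup\{x\}$ and $w$ has an out-neighbour $q$ in $Q_2\cup Q_3\cup\{y\}$, then $p$ and $q$ are both on $Q_2$ or both on $Q_3$.
\end{itemize}
Let $M$ be the path from $w'$ to $w$ that covers $\Gamma$. If $p=x$ or $q=y$, we can merge $pMq$ into one of $xQ_2y$ and $xQ_3y$, and then merge the other path. If, say, $p$ is on $Q_2$ and $q$ is on $Q_3$, we follow $xQ_2$ up to $p$, then $M$, then $Q_3y$ from $q$. Into this path we merge the part of $Q_2y$ from $p$ to $y$ and the part of $xQ_3$ from $x$ to $q$. In each case the instance is positive. This proves ($*$).

Call a vertex of $\Gamma$ an \emph{entry} if it has an in-neighbour in $Q_2\cup Q_3\cup\{x\}$. Thus $f_1$ is an entry. For $w$ on $\Gamma$, let $w^*$ be the first entry after $w$, again allowing a full turn. If $w$ dominates a vertex $q$ of $Q_2\cup Q_3$, then so does the predecessor of $w^*$, by Lemma~\ref{lem:base}. With ($*$) this gives:
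\begin{itemize}
\item[($**$)] If $w$ has an out-neighbour on $Q_\ell$, where $\ell\in\{2,3\}$, then all in-neighbours of $w^*$ in $Q_2\cup Q_3\cup\{x\}$ lie on $Q_\ell$.
\end{itemize}
Hence no vertex of $\Gamma$ has out-neighbours on both $Q_2$ and $Q_3$. Dually, none has in-neighbours on both.

The vertices $z_1,z_2,z_3$ lie in $y^-$ and so are pairwise adjacent. Up to exchanging $Q_2$ and $Q_3$, we therefore have $z_3\to z_1\to z_2$, and the two opposite arcs are absent. Since $z_1\to y$, applying ($*$) to the arc $z_1a$ shows that $a$ is not an entry. As $a$ and $z_2$ are both in $z_1^+$, we get $a\to z_2$. Consequently $a$ has no out-neighbour on $Q_3$, and $a$ is not adjacent to $z_3$. Since $z_2^-$ is a clique containing $a$, the arc $z_3z_2$ is absent, and so $z_2\to z_3$.

Let $d=a^*$. By ($**$), $d$ is not dominated by $x$, so it differs from $f_1$ and lies on $L$ after $a$. Also by ($**$), $d$ belongs to $A_2$ and is not dominated by $z_3$. Both $d$ and $z_3$ are in $z_2^+$, so $d\to z_3$. In the same way, $e=d^*$ lies on $L$ after $d$ and belongs to $A_3$, so $z_3\to e$. The vertices $a$ and $e$ are in the clique $A$. We cannot have $a\to e$, as $a$ would then be adjacent to $z_3$. Hence $e\to a$, and $e$ is in the same strong component of $D[R]$ as $a$.
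\end{subproof}

It follows that $R$ is strong. Indeed, suppose it is not, and take a link from $A_i$ to $B_i$. By Claim~\ref{clm:triangle}, the first strong component of $D[R]$ meets $A_k$ for some $k\neq i$. Theorem~\ref{thm:BJ} then gives a link from $A_k$ to $B_i$, contrary to Claim~\ref{clm:link}. The same two claims exclude $|R|=1$.

Number the strands so that $z_1\to z_2\to z_3\to z_1$, and read indices modulo $3$. Let $C$ be a Hamiltonian cycle of $D[R]$. An arc $ba$ of $C$ is an \emph{$i$-arc} if $b\in B_i$ and $a\in A_i$. Deleting it from $C$ leaves a link from $a$ to $b$. By \eqref{eq:walk} and Claim~\ref{clm:link}, there is an $i$-arc for some $i$, and no arc is an $i$-arc for two values of $i$.

Let $ba$ be an $i$-arc. By Claim~\ref{clm:triangle}, $a\to z_{i+1}$, so $a\in B_{i+1}$. Let $a'$ be the first vertex of $A$ after $a$ on $C$, and let $b'$ be its predecessor. Then $b'a'$ is an $(i+1)$-arc, by \eqref{eq:walk} and Claim~\ref{clm:link}. The dual of Claim~\ref{clm:triangle} says that $\{f_1,f_2,f_3\}$ induces a cycle, and that the predecessor of $f_{i+1}$ on this cycle dominates $b'$. In particular $b'\in A$, which forces $b'=a$. Thus every $i$-arc is immediately followed by an $(i+1)$-arc.

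So $i$-arcs exist for all three values of $i$, and by the previous paragraph every $z_i$ has an in-neighbour in $R$ and every $f_i$ has an out-neighbour in $R$. If $f_i\neq z_i$, there is a path from $f_i$ to $z_i$ through the strong set $R$. Merging it into $Q_i$ contradicts the choice of the strands. Hence each strand is a single vertex.

Let $R_i$ be the set of heads of $i$-arcs. The sets $R_1,R_2,R_3$ are non-empty and partition $R$, and $R_i\subseteq A_i\cap B_{i+1}$. In particular $R$ is a clique. By Claim~\ref{clm:triangle}, no vertex of $R_{i+1}$ is adjacent to $z_i$. Since $R_i\subseteq z_i^+$, no arc goes from $R_{i+1}$ to $R_i$, and so $R_i\Ra R_{i+1}$. Suppose that $|R_i|\geq2$. Take a Hamiltonian path of $D[R_i]$ and insert after its first vertex a Hamiltonian path of $D[R_{i+1}]$ followed by one of $D[R_{i+2}]$. This is a link from $A_i$ to $B_{i+1}$, contrary to Claim~\ref{clm:link}. Therefore $|R|=3$, and the core has six vertices.
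\end{proof}

\begin{remark}
The exception does occur. Take the core $\mathbb Z_6$ with the arcs $i\to i+1$ and $i\to i+2$, and add the arcs $x\to i\to y$ for even $i$ and $y\to i\to x$ for odd $i$. This digraph is locally semicomplete, and no Hamiltonian path of its core has two even ends.
\end{remark}

We can now prove the decomposition theorem.

\begin{theorem}\label{thm:struct}
Let $(D,x,y)$ be an instance such that $D$ is connected and the core is strong and has at least seven vertices. If there are three disjoint strands, the instance is positive. Otherwise it has a hub partition.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:three}. If there are no three disjoint strands, then by Menger's theorem the core has two distinct vertices $u$ and $v$ such that every strand contains one of them. Let $X$ be the set of vertices of the core that can be reached from $x$ in $D-\{u,v,y\}$. Let $Y$ be the set of vertices of the core outside $X\cup\{u,v\}$. By definition, no arc goes from $X\cup\{x\}$ to $Y$. No arc goes from $X$ to $y$, since this would give a strand avoiding $u$ and $v$.

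Let $H$ be a strong component of $D[X\cup Y]$. If $H$ is not a weak hub, then by Lemma~\ref{lem:hub} both $x$ and $y$ are mixed for $H$. Then $H$ contains a strand, a contradiction.
\end{proof}

Three disjoint strands or a hub partition can be found in time $O(n^2)$, by at most three searches for an augmenting path.

\section{Application of Theorem \ref{thm:struct}: a polynomial algorithm}\label{sec:algo}

\subsection{Covering a hub by one or two paths}

For sets of vertices $I$ and $O$, an \emph{$(I,O)$-path} is a non-empty path that starts in $I$ and ends in $O$.

\begin{lemma}\label{lem:cover}
Let $T$ be a semicomplete digraph on $m\geq1$ vertices. Each of the following can be decided in time $O(m^c)$.
\begin{enumerate}
\item Given $I,O\subseteq V(T)$, whether $T$ has a Hamiltonian $(I,O)$-path.
\item Given $I_1,O_1,I_2,O_2\subseteq V(T)$, at least one of which equals $V(T)$, whether $V(T)$ can be partitioned into an $(I_1,O_1)$-path and an $(I_2,O_2)$-path.
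\end{enumerate}
\end{lemma}

\begin{proof}
For the first question, add two vertices $s$ and $t$, all arcs from $s$ to $I$ and from $O$ to $t$, all possible arcs entering $s$, and all possible arcs leaving $t$. The result is semicomplete, and its Hamiltonian $(s,t)$-paths correspond to the Hamiltonian $(I,O)$-paths of $T$. Apply Theorem~\ref{thm:BMT}.

For the second, we may exchange the two paths so that $O_1$ or $I_2$ equals $V(T)$. Add a vertex $w$ with $w^-=O_1$ and $w^+=I_2$. The new digraph is semicomplete. Since $w\notin I_1\cup O_2$, it has a Hamiltonian $(I_1,O_2)$-path if and only if the required partition exists.
\end{proof}

\subsection{Routing through the hubs}

Let $(X,\{u,v\},Y)$ be a hub partition of an instance $(D,x,y)$. Each strong component of $D[X\cup Y]$ is a clique and lies inside $X$ or inside $Y$. We define at most four smaller instances, the \emph{children} of $(D,x,y)$.
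\begin{itemize}
\item If $X$ consists of exactly one strong component, then $(D_X,x,u)$ and $(D_X,x,v)$ are children, where $D_X=D[X\cup\{x,u,v\}]$.
\item If $Y$ consists of exactly one strong component, then $(D_Y,u,y)$ and $(D_Y,v,y)$ are children, where $D_Y=D[Y\cup\{u,v,y\}]$.
\end{itemize}

\begin{lemma}\label{lem:route}
Given an instance on $n$ vertices, a hub partition of it, and the answers for its children, one can decide in time $O(n^c)$ whether the instance is positive.
\end{lemma}

\begin{proof}
We look for a Hamiltonian $(x,y)$-path on which $u$ comes before $v$. The other order is treated in the same way. Put $t_0=x$, $t_1=u$, $t_2=v$ and $t_3=y$. The path we seek has the form
\[
t_0\,P_1\,t_1\,P_2\,t_2\,P_3\,t_3,
\]
where $P_1,P_2,P_3$ are possibly empty paths that partition $X\cup Y$. By the first condition in the definition of a hub partition, $P_1$ must lie in $X$ and $P_3$ must lie in $Y$.

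Let $H_1,\dots,H_p$ be the strong components of $D[X\cup Y]$, numbered so that no arc goes from $H_j$ to $H_i$ when $i<j$. A \emph{scheme} is a triple $(J_1,J_2,J_3)$ of sets with union $\{1,\dots,p\}$ such that
\begin{itemize}
\item $H_i\subseteq X$ for all $i\in J_1$, and $H_i\subseteq Y$ for all $i\in J_3$;
\item if $J_k$ is empty, then $t_{k-1}\to t_k$;
\item if $i<j$ are consecutive elements of $J_k$, then $H_i\Ra H_j$.
\end{itemize}
As $J_1\cap J_3=\emptyset$, each index belongs to one or two of the three sets. For $i\in J_k$, put
\[
I_{ik}=\begin{cases} H_i\cap t_{k-1}^+ & \text{if } i=\min J_k,\\ H_i & \text{otherwise,}\end{cases}
\qquad
O_{ik}=\begin{cases} H_i\cap t_{k}^- & \text{if } i=\max J_k,\\ H_i & \text{otherwise.}\end{cases}
\]
The index $i$ is \emph{good} if $H_i$ can be partitioned into one $(I_{ik},O_{ik})$-path for each $k$ such that $i\in J_k$.

The required path exists if and only if some scheme has only good indices. Indeed, given the path, let $J_k$ be the set of indices of the components met by $P_k$. The path $P_k$ visits these components in increasing order and meets each of them in a subpath. By Lemma~\ref{lem:hub} we obtain a scheme, and all its indices are good. Conversely, given such a scheme, we obtain $P_k$ by concatenating the $(I_{ik},O_{ik})$-paths for $i\in J_k$ in increasing order.

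Call an index $i$ \emph{tight} if $J_k=J_{k+1}=\{i\}$ for some $k\in\{1,2\}$. If $i$ is not tight, then either it belongs to only one set, or one of the four sets $I_{ik},O_{ik}$ attached to it equals $H_i$. So Lemma~\ref{lem:cover} decides whether $i$ is good.

Suppose that $i$ is tight. If $k=1$ then $H_i=X$, because every component inside $X$ has its index in $J_1\cup J_2$. Similarly, if $k=2$ then $H_i=Y$. In both cases
\[
\bigl(D[H_i\cup\{t_{k-1},t_k,t_{k+1}\}],\ t_{k-1},\ t_{k+1}\bigr)
\]
is a child. For a tight index, we replace the condition of being good by the condition that this child is positive. The new condition follows from the old one. It is also sufficient, since a Hamiltonian $(t_{k-1},t_{k+1})$-path of the child can serve as the portion $t_{k-1}P_kt_kP_{k+1}t_{k+1}$ of our path. So the equivalence above still holds.

The condition at $i$ depends only on which sets $J_k$ contain $i$ and on whether $i$ is the minimum or the maximum of each. There is a bounded number of possibilities for each $i$. We test all of them in advance, in total time $O(\sum_i|H_i|^c)=O(n^c)$.

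It remains to find a scheme that passes the tests. We use dynamic programming over $i=1,\dots,p$. For each $k$, the state records that $J_k$ is still empty, or that it has been declared complete, or else the last index placed in it. At step $i$ we choose which sets receive $i$ and which of those become complete. The state and this choice determine whether the first and third conditions of a scheme are respected and which test applies to $i$. We accept if at the end each $J_k$ is complete, or is empty with $t_{k-1}\to t_k$. Each step has $O(p^3)$ states and a bounded number of choices per state, so this takes time $O(n^4)$.
\end{proof}

\subsection{Bounding the recursion}

\begin{theorem}\label{thm:main}
Given a locally semicomplete digraph on $n$ vertices and two distinct vertices $x$ and $y$, one can decide in time $O(n^{c+1})$ whether there is a Hamiltonian $(x,y)$-path. If there is one, it can be found in polynomial time.
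\end{theorem}

\begin{proof}
To decide an instance $(D,x,y)$, we use the first of the following rules that applies.
\begin{enumerate}
\item If the core has at most six vertices, try all their orders.
\item If $D$ or its core is not connected, answer no.
\item If the core is semicomplete, use Lemma~\ref{lem:cover} to decide whether some strand covers it.
\item If the core is not strong, answer yes if and only if its first strong component meets $x^+$ and its last strong component meets $y^-$.
\item If there are three disjoint strands, answer yes.
\item Otherwise compute a hub partition, decide its children recursively, and apply Lemma~\ref{lem:route}.
\end{enumerate}
Rule 4 is correct by Theorem~\ref{thm:BJ}, and rules 5 and 6 by Theorem~\ref{thm:struct}. Apart from its recursive calls, each call takes time $O(n^c)$. We show that there are $O(n)$ calls.

A \emph{missing pair} of an instance is a pair of distinct non-adjacent vertices of its core. An instance is \emph{hard} if it has a missing pair. Only hard instances make recursive calls, and each makes at most four, so it is enough to count the hard instances.

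The core of a child has vertex set $H\cup\{s\}$, where $H\in\{X,Y\}$ is a clique and $s\in\{u,v\}$. It is a proper induced subdigraph of the core of the parent, and each of its missing pairs consists of $s$ and a vertex of $H$. Distinct children have distinct pairs $(H,s)$. Hence \emph{each missing pair of an instance is a missing pair of at most one child}.

\begin{claim}\label{clm:count}
Consider a hard instance whose core has $m$ vertices, and let $N$ be the number of hard instances in its recursion tree, including itself. If it has only one missing pair, then $N\leq m-1$. If some vertex $w$ belongs to all its missing pairs, then $N\leq 2m-3$.
\end{claim}

\begin{subproof}
We use induction on $m\geq2$. Both hypotheses pass to hard children, and both bounds hold if there is no hard child. If there is only one missing pair, at most one child is hard, which gives the first bound. For the second bound there are two cases.

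Suppose that $w\notin\{u,v\}$. A hard child with core $H\cup\{s\}$ then has $\{s,w\}$ as its only missing pair. So there are at most two hard children, and the first bound gives $N\leq 1+2(m-2)=2m-3$.

Suppose that $w\in\{u,v\}$. The core of a hard child contains $w$, so it is $X\cup\{w\}$ or $Y\cup\{w\}$. If only one of these occurs, then $N\leq 1+2(m-1)-3$. If both occur, their sizes add up to $m$, and $N\leq 1+2m-6$.
\end{subproof}

Every hard child of the original instance satisfies the second hypothesis of Claim~\ref{clm:count}, with $w=s$. The whole recursion therefore contains at most $8n$ hard instances, and the total time is $O(n^{c+1})$.

Finally, suppose that $(D,x,y)$ is positive. If the core is empty, the path is the arc $xy$. Otherwise there is a vertex $x'\in x^+\setminus\{y\}$ such that $(D-x,x',y)$ is positive. We find one by running the decision algorithm at most $n$ times, take $xx'$ as the first arc, and continue with $(D-x,x',y)$. This builds the path with at most $n^2$ runs in all.
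\end{proof}

In particular, one can find in polynomial time a Hamiltonian cycle through a prescribed arc of a locally semicomplete digraph, whenever there is one.

\section{Perspectives}\label{sec:persp}

An \emph{extended semicomplete digraph} is obtained from a semicomplete digraph by replacing each vertex $v$ with an independent set $S_v$, and each arc $uv$ with all arcs from $S_u$ to $S_v$. It is an \emph{extended tournament} if we start from a tournament. We have not settled the analogue of Conjecture~\ref{conj:BG} for this class, which was also proposed in \cite{BG98}.

Our method would need an analogue of Proposition~\ref{prop:three}. A natural candidate is suggested by a conjecture from \cite{BG09}, recalled as Conjecture~1.3 in \cite{BYZ26}. It states that a $4$-strong extended tournament has a Hamiltonian $(x,y)$-path as soon as its vertex set can be partitioned into an $(x,y)$-path and cycles. This conjecture is false, and no higher connectivity repairs it.

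\begin{proposition}
For every $k\geq1$, there is a $k$-strong extended tournament whose vertex set can be partitioned into an $(x,y)$-path and cycles, but which has no Hamiltonian $(x,y)$-path.
\end{proposition}

\begin{proof}
Take independent sets $A,B,C$ of size $k$ with $A\Ra B\Ra C\Ra A$. Add a cycle $x\to w\to y\to x$ and the arcs
\[
A\cup C\Ra \{x\}\Ra B,\qquad B\Ra \{y\}\Ra A\cup C,\qquad C\Ra \{w\}\Ra A\cup B.
\]
This is an extended tournament. After fewer than $k$ vertices are deleted, each of $A,B,C$ is still non-empty. What remains of their union is then strong, and every other remaining vertex is mixed for it. So the digraph is $k$-strong. Its vertex set is partitioned into the path $xwy$ and $k$ triangles.

On a Hamiltonian $(x,y)$-path, the successor of each vertex of $A$ lies in $B$. Since $|A|=|B|$, no vertex of $B$ can follow $x$, so $w$ follows $x$. Similarly, the predecessor of each vertex of $C$ lies in $B$, so $w$ precedes $y$. The path is then $xwy$, which is not Hamiltonian.
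\end{proof}

Another direction is to require only that in-neighbourhoods be cliques. One half of Lemma~\ref{lem:base} survives, but Lemma~\ref{lem:hub} and Proposition~\ref{prop:three} use both halves. More generally, it is open whether Hamiltonian paths can be found in polynomial time in \emph{path-mergeable} digraphs \cite[Problem 10.6]{M15}. These are the digraphs in which any two internally disjoint $(p,q)$-paths can be replaced by one $(p,q)$-path on the union of their vertex sets. A Hamiltonian path must cross the blocks of the underlying graph one after the other, from cut vertex to cut vertex. Theorem~\ref{thm:main} therefore answers the question when every block is locally semicomplete, and the general case calls for a version of Theorem~\ref{thm:struct} for path-mergeable blocks.

\end{document}
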